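# Non-singular extensions of the Kerr-NUT-(anti) de Sitter spacetimes in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1963 Misner removed the singular axis of the Taub-NUT spacetime by making time periodic, and in 2021 Lewandowski and Ossowski extended his construction to the four-dimensional Kerr-NUT-(anti) de Sitter family. We study the problem for the general Kerr-NUT-(anti) de Sitter metrics in every dimension $D\ge4$. We find a necessary and sufficient condition for all the axes to be regular at once, and classify the resulting extensions. The condition always holds for $D=4,5,7$. In every other dimension it is arithmetic and fails for almost all parameters. Nevertheless, for every $D$ and every $\Lambda\neq0$ it holds on a dense set of admissible parameters, with arbitrary mass. For $\Lambda=0$ we prove density in dimensions 6 and 9. We describe the topology, horizons and conformal infinity, and obtain geodesically complete, globally hyperbolic examples in every even dimension.

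## I. Introduction

In 1963 Charles Misner showed that the singular half-axis of the Taub-NUT metric [1] disappears when two patches of the spacetime are glued with a periodic time [2]. Miller did the same for the Kerr-NUT metric [3]. When rotation, a NUT parameter and a cosmological constant are all present, that gluing leaves a conical singularity. Lewandowski and Ossowski [4] removed it by compactifying the orbits of a different Killing vector, and obtained a principal $U(1)$-bundle with total space $\mathbb R\times S^3$. Accelerated spacetimes were treated in [5], and the dependence of conicity on the choice of a Killing vector was clarified in [6]. All these results are four-dimensional.

In 2006 Chen, Lü and Pope found the general Kerr-NUT-(anti) de Sitter metrics in all dimensions [7], and the Einstein equations were verified for every $D$ in [8]. Misner's gluing is known for the much more symmetric Taub-NUT metrics on circle bundles over Kähler-Einstein manifolds and their products [9]. For the general metric the closest work is that of Kolář and Krtouš [10], who found the Killing vectors of the axes in even dimensions. They keep time non-periodic, and conclude that with NUT parameters some axes are singular. We know of no earlier work deciding whether a Misner-type gluing can cure all of them.

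There is a new obstacle. In four dimensions two axes prescribe two periods in a two-dimensional algebra of Killing vectors, so no conflict arises. For $D=6$ and $D\ge8$ there are more axes than Killing directions. Their periods must be commensurable, and even then orbifold singularities usually appear where the axes meet. For large $D$ there are far more conditions than parameters.

We derive the exact condition and classify the extensions in Sec. III (Result 1). In Sec. IV we show that the condition holds only on a set of measure zero (Result 2), and that for every $\Lambda\ne0$ this set is dense (Result 3). The density is the main result of the paper. Sec. V describes the global structure (Result 4).

The condition of Sec. III is of the type familiar from toric geometry [11] and from the regularity analysis of Einstein-Sasaki metrics [12]. To solve it we use Ekedahl's sieve [13].

## II. Kerr-NUT-(anti) de Sitter spacetimes in $D$ dimensions and our approach

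### A. The spacetimes and their problems

Write
$$D=2m+2+\varepsilon,\qquad N=m+1+\varepsilon,\qquad m\ge1,\quad \varepsilon\in\{0,1\}.$$
The coordinates are a radius $r$, latitudes $x_1,\dots,x_m$, and Killing coordinates $\psi\in V=\mathbb R^N$. We take $r\in\mathbb R$ for even $D$ and $r>0$ for odd $D$.

We identify $V^*$ with the polynomials of degree less than $N$ in an auxiliary variable $y$. The 1-form corresponding to $q$ is denoted by $\langle q\rangle$, with $\langle(-y)^{N-1-k}\rangle=d\psi_k$. Evaluation at $y=a$ defines a Killing vector $e(a)\in V$. Any $N$ such vectors with distinct $a$ are independent. Put
$$J(y)=\prod_{\nu=1}^m(x_\nu^2-y),\qquad J_\mu(y)=\frac{J(y)}{x_\mu^2-y},\qquad \Sigma=J(-r^2),\qquad U_\mu=(r^2+x_\mu^2)J_\mu(x_\mu^2),$$
$$\theta_0=\langle y^\varepsilon J\rangle,\qquad \theta_\mu=\langle y^\varepsilon(r^2+y)J_\mu\rangle,\qquad \theta_*=\langle(r^2+y)J\rangle ,$$
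where $\theta_*$ is used only for odd $D$. In ingoing coordinates the metric of [7] reads
$$g=-\frac{\mathcal Q}{\Sigma}\theta_0^2+2\,dr\,\theta_0+\sum_{\mu=1}^m g_\mu+\varepsilon\frac{E(0)}{r^2J(0)}\theta_*^2,\qquad g_\mu=\frac{U_\mu}{X_\mu}dx_\mu^2+\frac{X_\mu}{U_\mu}\theta_\mu^2 . \tag{1}$$
Here $X_\mu=X_\mu(x_\mu)$ and
$$X_\mu(x)=x^{1-\varepsilon}\big(f(x)+2l_\mu\big),\qquad f(x)=(-1)^\varepsilon\frac{E(x^2)}{x^{1+\varepsilon}},\qquad \mathcal Q=\frac{E(-r^2)}{r^{2\varepsilon}}-2Mr^{1-\varepsilon}.$$
The constant $M$ is the mass parameter, the $l_\mu$ are the NUT parameters, and $E$ is a real polynomial of degree at most $N$ that encodes the rotations and $\Lambda$. For odd $D$ the linear term of $E$ can be absorbed in $M$ and $l_\mu$, and we set it to zero. The Boyer-Lindquist form of [7] is recovered by $d\psi\to d\psi+e(-r^2)\,dr/((-r^2)^\varepsilon\mathcal Q)$.

It is convenient to trade $E$ for the polynomial $F=\sum F_ky^k$ defined by
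$$F(x^2)=x^{2+\varepsilon}f'(x),\qquad F_k=(-1)^\varepsilon(2k-1-\varepsilon)E_k .$$
It ranges over the space $\mathcal F$ of polynomials of degree at most $N$, with no linear term if $D$ is odd. In both cases $\mathcal F$ is spanned by $m+2$ monomials. By [7,8],
$$\mathrm{Ric}=\frac{2\Lambda}{D-2}\,g,\qquad \frac{2\Lambda}{D-2}=(-1)^mF_N .$$

The latitudes range over a box $C=\prod_\mu I_\mu$, where $I_\mu=[x_\mu^-,x_\mu^+]$. We call the parameters *admissible* if:

- $X_\mu$ has simple zeros at $x_\mu^\pm$, and $(-1)^{\mu-1}X_\mu>0$ between them;
- $x_1^2<\dots<x_m^2$ everywhere on $C$;
- for odd $D$, also $E(0)>0$ and $0\notin I_1$.

These conditions are open, do not involve $M$, and make (1) Lorentzian (compare [10]). They leave out the limiting cases of touching intervals, such as the NUT-free black holes with $D\ge6$.

Admissible parameters exist for every $\Lambda$. Indeed, take $0<z_1<\dots<z_m$ and
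$$F=(1+\alpha y)^\varepsilon(1+\beta y)\prod_\mu\Big(1-\frac{y}{z_\mu^2}\Big),\qquad \alpha=\sum_\mu z_\mu^{-2}-\beta , \tag{2}$$
with $|\beta|$ small. Then $f$ has alternating maxima and minima at the $z_\mu$, and suitable $l_\mu$ cut out short intervals around them. The sign of $\Lambda$ is that of $\beta$, and its size is adjusted by rescaling $F$.

The function $\Sigma$ has zeros only if $D$ is even and $0\in I_1$, namely at $r=x_1=0$. This is the analogue of the Kerr ring, and we remove it as in [4]. Our problem concerns the $2m$ faces of $C$, which are the axes.

### B. Our approach to the problem

A Misner-type gluing identifies $\psi\sim\psi+2\pi\gamma$ for $\gamma$ in a discrete subgroup $\Gamma\subset V$. Away from the axes, a surface of constant $r$ is then
$$Y^\circ=\operatorname{int}C\times V/2\pi\Gamma .$$
Let $h$ be the Riemannian metric induced on the surface $r=1$ by $g+b\,\theta_0^2$, where the constant $b$ exceeds the maximum of $\mathcal Q/\Sigma$ there. By a *non-singular extension* we mean a smooth manifold $Y\supset Y^\circ$ such that:

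- $Y\setminus Y^\circ$ is a finite union of closed submanifolds of codimension at least two;
- $g$ extends to a smooth Lorentzian metric on $\{r>0\}\times Y$;
- no point of the axes is left out, that is, $h$ is complete on $Y$.

The last condition makes sense. The form $\theta_0=g(\partial_r,\cdot)$ extends smoothly, and by continuity $h\ge\eta\,\theta_0^2$ for some $\eta>0$. On $\ker\theta_0\cap TY$ we have $h=g$, which is positive definite there because this space is a complement of the null vector $\partial_r$ in $\partial_r^\perp$. So $h$ is Riemannian on all of $Y$.

We assume no bundle structure, and we do not assume that the symmetries extend to the axes.

## III. The Killing vectors of the axes and the gluing

Label the $2m$ endpoints $x_\mu^\pm$ by Latin indices and put $y_i=x_i^2$. The two endpoints of one interval form a *pair*. A vertex of $C$ is a set $T$ containing one index from each pair. To an endpoint $x_i$ of $I_\mu$ we attach the Killing vector (compare [10])
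$$\xi_i=\frac{e(y_i)}{c_i},\qquad c_i=\tfrac12y_i^\varepsilon X_\mu'(x_i)=\frac{F(y_i)}{2x_i}, \tag{3}$$
where the last expression applies if $x_i\ne0$. Define
$$L=\sum_i\mathbb Z\xi_i,\qquad L_T=\bigoplus_{i\in T}\mathbb Z\xi_i,\qquad V_T=\bigoplus_{i\in T}\mathbb R\xi_i .$$
We will show that the gluing works exactly when
$$\Gamma\cap V_T=L_T\qquad\text{for every vertex }T. \tag{4}$$

**The charts.** Suppose (4) holds at $T$. Then $\Gamma/L_T$ is torsion-free, so we can split $V=V_T\oplus V'$ and $\Gamma=L_T\oplus\Gamma'$ with $\Gamma'\subset V'$. For $i\in T$ an endpoint of $I_\mu$, write
$$\psi=\sum_{i\in T}\varphi_i\xi_i+\psi',\qquad \rho_i^2=|x_\mu-x_i|,\qquad \zeta_i=\rho_ie^{\mathrm i\varphi_i}.$$
The coordinates $(\zeta,\psi')$ range over a product of $m$ discs with $V'/2\pi\Gamma'$. The objects $\rho_i^2$, $\rho_id\rho_i$ and $\rho_i^2d\varphi_i$ are analytic on the discs.

In every form $\theta$ other than $\theta_\mu$, the coefficient of $d\varphi_i$ contains the factor $x_\mu^2-y_i$, which is divisible by $\rho_i^2$. Hence $\theta_0$ and $\theta_*$ are analytic, and
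$$\theta_\mu=a\,d\varphi_i+\omega,\qquad a=\frac{2U_\mu|_{x_\mu=x_i}}{X_\mu'(x_i)},$$
with an analytic 1-form $\omega$. Write $X_\mu/U_\mu=\kappa\rho_i^2$. The function $\kappa$ is analytic and positive, and equals $2/|a|$ at $\rho_i=0$. Then
$$g_\mu=\frac4\kappa|d\zeta_i|^2+\Big(\kappa a^2-\frac4\kappa\Big)\rho_i^2d\varphi_i^2+2\kappa a\,\rho_i^2d\varphi_i\,\omega+\kappa\rho_i^2\omega^2. \tag{5}$$
The bracket is divisible by $\rho_i^2$, so each $g_\mu$ is analytic, and so is $g$.

The polynomials defining the forms $\theta$ are non-zero multiples of the Lagrange polynomials with the nodes $-r^2,x_1^2,\dots,x_m^2$, and also $0$ for odd $D$. These nodes are distinct on all of $C$ when $\Sigma\ne0$. The factors $X_\mu/U_\mu$ cancel in $\det g$, and $dx_\mu\wedge d\varphi_i$ is $\pm2$ times the area form of the disc. So $g$ is non-degenerate on the axes.

**The gluing.** Suppose (4) holds at all vertices. Let $Y_\Gamma$ be $C\times V/2\pi\Gamma$ with the circles generated by $\xi_i$ collapsed over the $i$-th face. The $2^m$ charts above cover it.

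On the overlap of the charts $T$ and $T'$, each $\zeta_i$ with $i\in T\cap T'$ is multiplied by a phase that depends analytically on the remaining coordinates. The remaining coordinates transform analytically among themselves. Any two points either have different latitudes or lie in a common chart, so $Y_\Gamma$ is a Hausdorff analytic manifold. The group $V$ acts on $(Y_\Gamma,h)$ by isometries with compact quotient $C$, so $h$ is complete.

**The converse.** Let $Y$ be any non-singular extension. Removing submanifolds of codimension at least two does not change distances, so $Y$ is the metric completion of $(Y^\circ,h)$. Distance-preserving bijections of Riemannian manifolds are smooth, and those of a given manifold form a Lie transformation group [14]. Hence $\Gamma$ determines $Y$, and the translations extend to a smooth isometric action of $V$ with kernel $2\pi\Gamma$.

The zeros of $X_\mu$ are simple, so a straight segment running to a vertex $T$ at constant $\psi$ has finite length. Let $o\in Y$ be its endpoint, and let $\xi=\sum_{i\in T}t_i\xi_i$. The norm of $\xi$ tends to zero along the segment, so $\xi(o)=0$.

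On $Y^\circ$ the characteristic polynomial of $\nabla\xi$, taken with respect to $h$, is a function of the latitudes that does not depend on $\Gamma$. Its limit at $T$ can therefore be computed in the chart above with $\Gamma=L_T$, where $\xi$ rotates the $i$-th disc with angular velocity $t_i$. Thus the skew endomorphism $\nabla\xi(o)$ has the eigenvalues $\pm\mathrm it_i$ and $0$. An isometry is determined by its value and differential at one point. So the time-$2\pi$ flow of $\xi$ is the identity, that is $\xi\in\Gamma$, exactly when all the $t_i$ are integers. This is (4).

Finally, (4) implies $L\subset\Gamma$. Then $L$ is discrete and satisfies (4) itself. Also $\Gamma\cap(V_T+L)=L$, so $\Gamma/L$ acts freely on $Y_L$. For discrete $L$, the group $(L\cap V_T)/L_T$ is the torsion subgroup of $L/L_T$. We have proved the following.

**Result 1.** *For admissible parameters, a non-singular extension with the group $\Gamma$ exists if and only if (4) holds. It is unique, and the metric is analytic wherever $\Sigma\ne0$. Some such $\Gamma$ exists if and only if*
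$$L\text{ is discrete and }L/L_T\text{ is torsion-free for every vertex }T. \tag{6}$$
*Every extension is then the quotient of $Y_L$ by the free action of $\Gamma/L$.*

We call the parameters *non-singular* if they satisfy (6). The mass does not enter this condition.

Let us test the result in low dimensions. We have $2m\le N$ exactly for $D=4,5,7$. If the $y_i$ are distinct, the $\xi_i$ are then independent and (6) is automatic. The only other possibility is $D=4$ with $x_1^-=-x_1^+$. This is the NUT-free case, where the two vectors are opposite and (6) holds again. So *for $D=4,5,7$ all admissible parameters are non-singular*.

**Remark.** For $D=4$, in the notation of [4], the vectors (3) are $\partial_{\tilde\phi}/P(0)$ and $(\partial_{\tilde\phi}+4l\partial_v)/P(\pi)$ up to sign. Their difference and sum are proportional to the two distinguished Killing vectors of that paper, and $Y_L$ is its 3-sphere.

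## IV. The non-singular parameters

Throughout this section $2m>N$, that is, $D=6$ or $D\ge8$. The symbol $x$ now denotes the vector of the $2m$ endpoints.

### A. The space of parameters

The NUT parameters can be eliminated, since $l_\mu$ exists precisely when $f(x_\mu^+)=f(x_\mu^-)$. Define
$$R(u,v;F)=(uv)^{1+\varepsilon}\,\frac{f(u)-f(v)}{u^{1+\varepsilon}-v^{1+\varepsilon}} .$$
This is linear in $F$ and is a symmetric polynomial in $u,v$ with rational coefficients. For odd $D$ it depends only on $u^2$ and $v^2$. It satisfies
$$R(-u,-v;F)=R(u,v;F),\qquad R(u,u;F)=\frac{F(u^2)}{1+\varepsilon},\qquad R(0,v;F)=\frac{F_0}{1+\varepsilon}. \tag{7}$$
We use the following linear functionals on $\mathcal F$:
$$R_\mu(F)=R(x_\mu^+,x_\mu^-;F),\qquad \mathrm{ev}_j(F)=F(y_j).$$
Write $\mathbf R=(R_1,\dots,R_m)$, and let $W(x)\subset\mathcal F$ be the kernel of $\mathbf R$.

All our independence statements come from two facts.

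- If $R_\mu(F)=0$ for an interval in $(0,\infty)$, then $F(t^2)$ vanishes at some interior point $t$, by Rolle's theorem. The same holds, with $t\neq0$, for an interval around $0$ if $D$ is even and $F_0=0$, because then $f'$ is an even polynomial with integral zero.
- By Descartes' rule, a non-zero polynomial with at most $n$ monomials has fewer than $n$ positive zeros, counted with multiplicity.

We discard the hyperplane $F_0=0$, which is null and nowhere dense. Then no endpoint vanishes. The functionals $(\mathbf R,F_0,F_N)$ are independent at every admissible $x$, because a common null vector has $m$ monomials and $m$ positive zeros. So $W(x)$ is a plane, $(x,F_0,F_N)$ are coordinates on the admissible set, and $F$ is a rational function of them. The scaling
$$x\to sx,\qquad F(y)\to tF(y/s^2) \tag{8}$$
changes the $\xi_i$ by a linear automorphism of $V$, so it preserves (6). For $s,t>0$ it also preserves admissibility.

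If $L$ is discrete, then all ratios of non-zero $N\times N$ minors of the vectors $\xi_i$ are rational. Take $j,k$ in different pairs, and consider the ratio of a minor containing $j$ and $k$ to one omitting $j$. At fixed $\Lambda$ this is a rational function of $(x,F_0)$, and it is generically non-zero.

Evaluate it at positive intervals that are disjoint except that $x_j=x_k$. There $(\mathbf R,F_0,F_N)$ are still independent. The element of $W(x)$ with $F_0=1$, $F_N=0$ has $m+1$ monomials and $m$ interior zeros, so it vanishes at no endpoint. Thus for large $F_0$ all the $c_i$ are non-zero, and the ratio vanishes. The ratio is therefore not constant, and its countably many rational level sets are null.

**Result 2.** *For $D=6$ and $D\ge8$, and for each $\Lambda$, the non-singular parameters form a set of measure zero.*

Rational $x$ and $F$ make $L$ discrete, but they do not remove the torsion. A prime dividing $y_j-y_k$, with $j,k$ in different pairs, typically produces an orbifold singularity where these two axes meet. Our plan is to choose $x$ so that each large prime produces at most one such coincidence, and then to compensate for it by the choice of $F$ in the plane $W(x)$.

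### B. The condition at one prime

Let $\mathbb Z_p\subset\mathbb Q_p$ be the $p$-adic integers and numbers, with valuation $\operatorname{ord}$. Consider $(x,F)$ over $\mathbb Q_p$, with distinct non-zero $y_i$ and non-zero $c_i$. Call it *$p$-good* if, for every vertex $T$, the quotient of $\sum_i\mathbb Z_p\xi_i$ by $\sum_{i\in T}\mathbb Z_p\xi_i$ is torsion-free. Rational data satisfy (6) if and only if they are $p$-good for all $p$.

The quotient is torsion-free exactly when the $\xi_i$, $i\in T$, can be completed by other $\xi_j$ to a basis of the larger module. This means that some $N\times N$ minor containing $T$ has the least valuation among all such minors. All the minors are non-zero, so $p$-goodness is an open condition.

To verify it, it suffices to find for each $T$ and $i\in T$ a polynomial $q$ of degree at most $m$ with
$$q(y_n)/c_n\in\mathbb Z_p\ \text{ for all }n,\qquad q(y_n)/c_n=\delta_{in}\ \text{ for }n\in T. \tag{9}$$
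Such polynomials define a projection of the larger module onto the smaller one. We always take
$$q=c_i\prod_{n\in S\setminus\{i\}}\frac{y-y_n}{y_i-y_n},\qquad T\subset S,\quad |S|\le m+1 ,$$
so that (9) has to be checked only for $n\notin S$.

Suppose that all $y_n$ and $c_n$ lie in $\mathbb Z_p$. Then each of the following patterns is $p$-good.

**(a)** *All differences of the $y_n$ are units, and the $c_n$ are units outside one pair.* Let $S$ be the union of $T$ and that pair. Then $q\in\mathbb Z_p[y]$, and $c_n$ is a unit for $n\notin S$.

**(b)** *The differences between distinct pairs are units, and all the $c_n$ are units.* Take $S=T$.

**(c)** *There are $j,k$ with $0<\operatorname{ord}(y_j-y_k)=\operatorname{ord}c_j\le\operatorname{ord}c_k$, and all other differences and all other $c_n$ are units.* Take $S=T\cup\{k\}$ if $k\notin T$, and $S=T\cup\{j\}$ otherwise. The denominator $y_j-y_k$ occurs only if $i\in\{j,k\}$, and then $c_i$ cancels it. So $q\in\mathbb Z_p[y]$. If $j\notin S$, then $q(y_j)$ contains the factor $y_j-y_k$, so it is divisible by $c_j$.

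### C. Short intervals are good at every prime

Take $F$ as in (2), with $\beta=0$ and $z_\mu=\mu$. At $(z_\mu,z_\mu)$ the polynomial $R$ vanishes, and its two partial derivatives are equal and non-zero. By the $p$-adic implicit function theorem, $R_\mu(F)=0$ has solutions
$$x_\mu^+=z_\mu+\delta,\qquad x_\mu^-=z_\mu-\delta+O(\delta^2),\qquad \delta\to0\ \text{ in }\mathbb Q_p .$$
The function $u\mapsto2u\,e(u^2)/F(u^2)$ has a simple pole at $z_\mu$. Hence the sum of the two vectors (3) of each pair stays bounded as $\delta\to0$.

Take $S=T$. Then $q\to0$, because $c_i\to0$ while the denominators have non-zero limits. If $k$ is the partner of $n\in T$, then
$$q(y_k)/c_k=\langle q\rangle(\xi_k+\xi_n)-\delta_{in},$$
which lies in $\mathbb Z_p$ for small $\delta\neq0$. So these data are $p$-good.

At $\delta=0$ the $R_\mu$ are multiples of the evaluations at $z_\mu^2$, which are independent on $\mathcal F$ by Descartes' rule. So $W(x)$ is a plane that varies continuously nearby. By openness and the scaling (8), we conclude that *for every prime $p$ there is a non-empty open set $\Omega_p\subset\mathbb Z_p^{2m}$ such that, for each $x\in\Omega_p$, the plane $W(x)$ contains a $p$-good $F$ over $\mathbb Q_p$.*

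### D. Large primes

For large $p$ we need much more, namely that the exceptional $x$ lie in codimension two modulo $p$. Put
$$\Delta=\prod_ix_i\prod_{j<k}(x_j^2-x_k^2),\qquad \Delta_{jk}=\det(\mathbf R,\mathrm{ev}_j,\mathrm{ev}_k).$$
For $j\ne k$ the polynomial $\Delta_{jk}$ is not zero, since for disjoint positive intervals a null vector would have $m+2$ positive zeros.

The set $\Delta=0$ consists of hyperplanes of four types. To each hyperplane we attach some determinants, and exhibit a real point of the hyperplane at which they do not vanish. The intervals not mentioned are taken positive, disjoint and further to the right.

1. *$x_j=\pm x_k$, with $j,k$ in different pairs.* Attach $\Delta_{jn}$ for $n\ne j,k$. If the two intervals touch at $x_j=x_k>0$, a null vector has $m+2$ positive zeros. The other sign follows by reflecting the pair of $k$ and using (7).
2. *$j,k$ form a pair, and $x_j=x_k$ or, for odd $D$, $x_j=-x_k$.* Attach $\det(\mathbf R,F'(y_j),\mathrm{ev}_n)$ for $n\ne j,k$. By (7) a null vector has a double zero at $y_j>0$, and it has $m$ further positive zeros.
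3. *$D$ is even, $j,k$ form a pair, and $x_j=-x_k$.* Attach $\det(\mathbf R,F_0,\mathrm{ev}_n)$ for all $n$. For the interval $[-1,1]$, a null vector has $m+1$ monomials and $m+1$ positive zeros.
4. *$x_j=0$.* Attach $\det(\mathbf R,F_N,\mathrm{ev}_n)$ for $n\ne j$. For the interval $[0,1]$, (7) gives $F_0=0$, so a null vector has $m$ monomials and $m$ positive zeros.

We need one more locus. For $j,k$ in different pairs, let $Z_{jk}\subset\mathbb C^{2m}$ be the set where $\Delta\ne0$ and $(\mathbf R,\mathrm{ev}_j,\mathrm{ev}_k)$ has rank at most $m$. To bound its dimension, consider the pairs $(x,F)$ with $\Delta(x)\neq0$ and $F\ne0$ in the kernel of these functionals.

For fixed $F$ the function $f$ is not constant. So $x_j$, $x_k$ and their partners take finitely many values, and each of the other $m-2$ pairs lies on a curve. The set of such $(x,F)$ therefore has dimension at most $(m+2)+(m-2)=2m$. Its fibres over $Z_{jk}$ have dimension at least two. Hence $\dim Z_{jk}\le2m-2$.

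Let $Z$ be the union of the $Z_{jk}$, the pairwise intersections of the hyperplanes, and the zero sets of the attached determinants within their hyperplanes. Its closure is defined over $\mathbb Q$ and has codimension at least two. So there are coprime integer polynomials $G_1,G_2$ vanishing on $Z$.

By the Nullstellensatz there is $p_0$ such that, for $p>p_0$, each of the conditions defining $Z$, read modulo $p$, implies $G_1\equiv G_2\equiv0$. We enlarge $p_0$ so that $p_0>2m+2$ and so that $G_1$ does not vanish identically on $\mathbb F_p^{2m}$ for $p>p_0$.

We claim the following. *Let $x\in\mathbb Z^{2m}$ have $\Delta(x)\ne0$ and all $\Delta_{jk}(x)\ne0$. If $p>p_0$ does not divide both $G_1(x)$ and $G_2(x)$, then $W(x)$ contains a $p$-good $F$ over $\mathbb Q_p$.*

Let $W_p$ be the set of elements of $W(x)$ with coefficients in $\mathbb Z_p$. Its reduction $\overline W$ modulo $p$ is a plane annihilated by $\mathbf R$. Since $p>2m$, this plane is not a union of $2m$ lines. So any $2m$ or fewer functionals that are non-zero on $\overline W$ take unit values on some $F\in W_p$. At most one linear factor of $\Delta(x)$ is divisible by $p$, and there are five cases.

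*No factor.* Since $x$ avoids the $Z_{jk}$ modulo $p$, the indices $n$ with $\mathrm{ev}_n=0$ on $\overline W$ lie in one pair. Choosing the other $F(y_n)$ to be units gives (a).

*Type 1.* Let $d=\operatorname{ord}(y_j-y_k)$. For each $n\ne j,k$ the map $(\mathrm{ev}_j,\mathrm{ev}_n):W_p\to\mathbb Z_p^2$ is an isomorphism. Choose $F\not\equiv0$ modulo $p$ with $F(y_j)=p^d$. Then all these $F(y_n)$ are units, and $F(y_k)\equiv F(y_j)\equiv0$ modulo $p^d$. This is (c).

*Type 2.* For odd $D$, changing the sign of $x_k$ changes only the sign of $c_k$. So we may assume $d=\operatorname{ord}(x_k-x_j)>0$. Choose $F$ for which $F'(y_j)$ and the $F(y_n)$, $n\ne j,k$, are units. Taylor's formula applied to $f(x_k)=f(x_j)$ gives
$$f'(x_j)\equiv-\tfrac12f''(x_j)(x_k-x_j)\pmod{p^{2d}} .$$
In particular $F(y_j)\equiv0$ modulo $p$, so $f''(x_j)\equiv2F'(y_j)/x_j^{1+\varepsilon}$ is a unit. Hence $\operatorname{ord}F(y_j)=d$ and $\operatorname{ord}F(y_k)\ge d$. This is (c).

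*Type 3.* Choose all the $F(y_n)$ to be units. This is (b).

*Type 4.* Choose the $F(y_n)$, $n\ne j$, to be units. By (7), the equation $\mathbf R(F)=0$ gives $F_0\in x_j\mathbb Z_p$. So $c_j\in\mathbb Z_p$, and this is (a).

In each case the pattern survives a small perturbation of $F$ in $W_p$. No $\mathrm{ev}_n$ vanishes on $W(x)$, so we can also arrange that all the $c_n$ are non-zero. The claim is proved.

### E. All primes at once

We use Ekedahl's sieve in the following form, which follows from Lemmas 20 and 21 of Poonen and Stoll [13].

> Let $G_1,G_2$ be coprime integer polynomials in $n$ variables, and suppose $G_1$ does not vanish identically on $\mathbb F_p^n$ for $p>p_0$. Fix a non-empty open cone in $\mathbb R^n$, and non-empty open sets $\Omega_p\subset\mathbb Z_p^n$ for $p\le p_0$. The integer points of the cone that lie in all these $\Omega_p$, and at which $G_1,G_2$ have no common prime factor $p>p_0$, have positive lower density.

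Let $(x^0,F^0)$ be admissible, with $\Lambda\ne0$. Apply the sieve to a narrow cone around $x^0$ and to the sets $\Omega_p$ of Sec. IV C. A hypersurface has density zero, so we obtain such a point $x$ with $\Delta(x)\neq0$ and all $\Delta_{jk}(x)\ne0$. Fix this $x$.

Let $\mathcal S$ be the finite set consisting of the primes $p\le p_0$ and those at which $\Delta(x)$ or some $\Delta_{jk}(x)$ is not a unit.

For $p\notin\mathcal S$, every rational $F\in W(x)$ with non-zero $c_n$ is $p$-good. Indeed, rescale $F$ so that it lies in $W_p$ and is non-zero modulo $p$. Since the $\Delta_{jk}$ are units, at most one $F(y_n)$ is divisible by $p$, and (a) applies.

For $p\in\mathcal S$, Secs. IV C and IV D give a non-empty open set of $p$-good $F$ in $W(x)$ over $\mathbb Q_p$. By weak approximation, $\mathbb Q^2$ is dense in $\mathbb R^2\times\prod_{p\in\mathcal S}\mathbb Q_p^2$. So the rational $F$ that lie in all these open sets are dense in the real plane $W(x)$. They are $p$-good for every $p$, and hence satisfy (6).

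For a suitable $s>0$ the point $sx$ is close to $x^0$, and $W(sx)$ is close to $W(x^0)$. By (8) we obtain data satisfying (6) arbitrarily close to $(x^0,F^0)$, and they are admissible by openness. Since $F^0_N\ne0$, a further scaling with $t$ close to $1$ restores the exact value of $\Lambda$. Together with the cases $D=4,5,7$, this gives the main result.

**Result 3.** *In every dimension $D\ge4$, for every $\Lambda\ne0$ and every $M$, the non-singular parameters are dense among the admissible ones.*

### F. Dimensions 6 and 9

For $D=6$ and $D=9$ we have $2m=N+1$. For distinct $y_i$ there is then a single relation,
$$\sum_iw_i\xi_i=0,\qquad w_i=\frac{c_i}{\prod_{j\ne i}(y_i-y_j)} . \tag{10}$$
Condition (6) says that $w$ is proportional to an integer vector whose entries outside each vertex $T$ have no common factor.

As an example with $D=6$, take
$$E=2y^3-39y^2-185y-792,\qquad l_1=507,\quad l_2=693,\qquad I_1=[1,2],\quad I_2=[3,4]. \tag{11}$$
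Then $F=10y^3-117y^2-185y+792$ and $\Lambda=20$. At $y=1,4,9,16$ the polynomial $F$ takes the values $500,-1180,-3060,8840$. Its third root is negative, so $f$ has exactly one critical point in each interval, and the parameters are admissible. We find
$$w\propto(-175,\,-413,\,459,\,221).$$
The first two entries are coprime to the last two, so all four axes can be made regular.

In these two dimensions *Result 3 also holds for $\Lambda=0$*. Vectors whose entries are distinct primes, with arbitrary signs, are dense in projective space. So it suffices to show that the rational map $[x]\mapsto[w]$ of $\mathbb{RP}^{2m-1}$, defined by $F_N=0$, has non-zero Jacobian somewhere. It is then a local diffeomorphism on a dense open set.

Write $x_\mu^\pm=z_\mu\pm\delta_\mu$ and normalise $F_0=1$. At $\delta=0$ the polynomial $F$ is (2) with $\beta=0$. The equation $f(x_\mu^+)=f(x_\mu^-)$ gives
$$f'(x_\mu^\pm)=\pm\delta_\mu\Big(f''(z_\mu)\pm\tfrac13f'''(z_\mu)\delta_\mu+O(\delta_\mu^2)\Big).$$
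Hence $w$ is analytic at $\delta=0$, and $w_\mu^+=w_\mu^-$ whenever $\delta_\mu=0$. At $\delta=0$,
$$\frac12\frac{\partial}{\partial\delta_\mu}\log\frac{w_\mu^+}{w_\mu^-}=\frac{f'''(z_\mu)}{3f''(z_\mu)}+\frac{1+\varepsilon}{z_\mu}-\sum_{\nu\ne\mu}\frac{4z_\mu}{z_\mu^2-z_\nu^2},\qquad w_\mu^\pm\propto\frac{(1+\alpha z_\mu^2)^\varepsilon}{z_\mu\prod_{\nu\ne\mu}(z_\mu^2-z_\nu^2)} .$$
The first expression has the pole $-\tfrac83z_\mu/(z_\mu^2-z_\nu^2)$, so it is generically non-zero. The Jacobian is block triangular, and it remains to check the map $[z]\mapsto[w_\mu^+]$.

For $D=6$ we have $w_1^+/w_2^+=-z_2/z_1$. For $D=9$ put $s=z_1/z_2$ and $t=z_2/z_3$. Then $(w_1^+/w_2^+,\,w_3^+/w_2^+)$ is analytic at $s=t=0$, with linear part $(-2s,-t)$. In both cases the Jacobian is not identically zero.

## V. The global structure

**Topology.** Take one unit sphere $S^3\subset\mathbb C^2$ for each pair, with coordinates $(u_\mu^-,u_\mu^+)$, and put
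$$x_\mu=x_\mu^-+(x_\mu^+-x_\mu^-)|u_\mu^-|^2,\qquad \psi=\sum_i(\arg u_i)\,\xi_i .$$
For $D\ge6$ at least $N$ of the $y_i$ are distinct, so the $\xi_i$ span $V$. In the charts of Sec. III these formulae then give
$$Y_L=(S^3)^m/H,\qquad H=\ker\big(U(1)^{2m}\to V/2\pi L\big).$$
The group $H$ is connected because the $\xi_i$ generate $L$. It is a torus of dimension $m-1-\varepsilon$, and it acts freely by (6). So $Y_L$ is compact and simply connected, with
$$\pi_2(Y_L)=\mathbb Z^{m-1-\varepsilon},\qquad \pi_1(Y_\Gamma)=\Gamma/L .$$
For $D=7$ we get $S^3\times S^3$. In the example (11) the sum of the weights $w_i$ is even, so $Y_L$ is spin. By Smale's classification of simply connected spin 5-manifolds [15], it is $S^2\times S^3$.

**Horizons and infinity.** Each zero $r_0$ of $\mathcal Q$ gives a Killing horizon generated by $e(-r_0^2)$. Where $\mathcal Q>0$, the vector $e(-r^2)$ is timelike. For $D\ge6$ the directions of $L$ are dense, so these regions contain closed timelike curves, as in Misner's spacetime.

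Put $\Omega=1/r$. The quantities $\Omega^2\mathcal Q/\Sigma$, $\Omega^2U_\mu$, $\Omega^2\theta_\mu$ and $\Omega^2\theta_*$ are analytic at $\Omega=0$. There $\Omega^2U_\mu\neq0$, and the rescaled forms together with $\theta_0$ remain a basis of $V^*$. So the calculation (5) applies to $\Omega^2g$, and each conformal infinity is a non-singular copy of $Y_\Gamma$.

**Geodesics.** Let $D$ be even and $0\notin I_1$. Then $Y_\Gamma$ is compact, and $g$ is analytic on all of $\mathbb R\times Y_\Gamma$. Let a geodesic have the momenta $p_r$, $p_\mu$ and $P\in V^*$, where $P$ is a conserved polynomial of degree at most $m$. Define a polynomial $K$ of degree at most $m$ by
$$K(-r^2)=\mathcal Qp_r^2+2p_rP(-r^2),\qquad K(x_\mu^2)=-X_\mu p_\mu^2-\frac{P(x_\mu^2)^2}{X_\mu}=-U_\mu\,g_\mu(\dot\gamma,\dot\gamma).$$
Its coefficients are the separation constants of the Hamilton-Jacobi equation [16], so they are conserved. By (5) they extend analytically over the axes, and are conserved there by continuity. The radial motion obeys
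$$\Sigma\dot r=\mathcal Qp_r+P(-r^2),\qquad \Sigma^2\dot r^2=P(-r^2)^2+\mathcal Q\,K(-r^2).$$
The last expression has degree at most $4m+2$ in $r$, so $|\dot r|\le\mathrm{const}\,(1+|r|)$. Hence $r$ and $\dot r$ are bounded on bounded intervals of the affine parameter.

If $\mathcal Q$ has no zero, then $p_r=\theta_0(\dot\gamma)$ and the $g_\mu(\dot\gamma,\dot\gamma)$ are bounded as well. The tensor $dr^2+\theta_0^2+\sum g_\mu$ is Riemannian, so $\dot\gamma$ stays in a compact set, and the geodesic is complete.

If $\mathcal Q$ has a zero, take $P=-J$ with the initial latitudes, $p_\mu=0$ and $p_r=2\Sigma/\mathcal Q$. Then $K=0$, the latitudes are constant and $\dot r=1$. So $p_r$ diverges at a finite value of the affine parameter, and the geodesic is incomplete.

If $\mathcal Q<0$ everywhere, then $r$ is a proper function with timelike gradient, and its level sets are Cauchy surfaces. This case occurs on an open set of parameters. Take (2) with $\beta$ large and positive, which is admissible for even $D$ and short intervals. As a polynomial in $r^2$, $F(-r^2)$ has constant term $1$ and all other coefficients negative. Since $E_k=F_k/(2k-1)$, all the coefficients of $E(-r^2)$ are negative. So $\mathcal Q<0$ for small $|M|$, and Result 3 supplies non-singular parameters in this open set.

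**Result 4.** *For even $D$ and $0\notin I_1$, a non-singular extension is geodesically complete if and only if $\mathcal Q$ has no real zero. In every even dimension and for every $\Lambda>0$, there is a non-empty open set of parameters in which those giving a complete, globally hyperbolic spacetime are dense.*

The example (11) with $M=0$ is of this kind, because $\mathcal Q=-2r^6-39r^4+185r^2-792$ is negative. In four dimensions, Kerr-NUT-de Sitter metrics were interpreted as bouncing cosmologies in [17].

## VI. Summary

We have determined when the general Kerr-NUT-(anti) de Sitter metric admits a Misner-type gluing that makes all its axes regular, and we have classified these gluings. The criterion is the lattice condition (6). The conclusion of [4], that all admissible parameters can be treated, holds precisely in dimensions 4, 5 and 7. In all other dimensions the non-singular parameters have measure zero, but for every $\Lambda\ne0$ they are dense. An arbitrarily small change of the rotation and NUT parameters therefore allows all the Misner strings, conical singularities and orbifold points to be removed.

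For $D\ge6$ the surfaces of constant $r$ are, up to finite covers, free torus quotients of products of 3-spheres. In every even dimension the family contains complete vacuum cosmologies with $\Lambda>0$, without horizons or closed timelike curves.

For $\Lambda=0$, Results 1 and 2 hold as stated, and density holds for $D\le7$ and $D=9$. Our argument does not reach $\Lambda=0$ with $D=8$ or $D\ge10$, because the plane $W(x)$ is then replaced by a line and no freedom is left in $F$. We leave that case open.

## References

1. A. H. Taub, Ann. Math. **53**, 472 (1951); E. Newman, L. Tamburino and T. Unti, J. Math. Phys. **4**, 915 (1963).
2. C. W. Misner, J. Math. Phys. **4**, 924 (1963).
3. J. G. Miller, J. Math. Phys. **14**, 486 (1973).
4. J. Lewandowski and M. Ossowski, *Non-singular extension of the Kerr-NUT-(anti) de Sitter spacetimes*, arXiv:2101.05802.
5. D. Dobkowski-Ryłko, J. Lewandowski and M. Ossowski, *Isolated horizons of the Hopf bundle structure transversal to the null direction, the horizon equations and embeddability in NUT-like spacetimes*, arXiv:2308.14044.
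6. I. Kolář, P. Krtouš and M. Ossowski, *Conical singularity in spacetimes with NUT is observer-dependent*, arXiv:2507.21238.
7. W. Chen, H. Lü and C. N. Pope, *General Kerr-NUT-AdS metrics in all dimensions*, arXiv:hep-th/0604125.
8. N. Hamamoto, T. Houri, T. Oota and Y. Yasui, *Kerr-NUT-de Sitter curvature in all dimensions*, arXiv:hep-th/0611285.
9. A. Awad and A. Chamblin, arXiv:hep-th/0012240; R. B. Mann and C. Stelea, arXiv:hep-th/0508203.
10. I. Kolář and P. Krtouš, *Symmetry axes of Kerr-NUT-(A)dS spacetimes*, arXiv:1905.06585.
11. T. Delzant, Bull. Soc. Math. France **116**, 315 (1988); E. Lerman, J. Symplectic Geom. **1**, 785 (2003).
12. M. Cvetič, H. Lü, D. N. Page and C. N. Pope, *New Einstein-Sasaki spaces in five and higher dimensions*, arXiv:hep-th/0504225.
13. T. Ekedahl, Comment. Math. Univ. St. Pauli **40**, 53 (1991); B. Poonen and M. Stoll, Ann. Math. **150**, 1109 (1999).
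14. S. B. Myers and N. E. Steenrod, Ann. Math. **40**, 400 (1939).
15. S. Smale, Ann. Math. **75**, 38 (1962).
16. V. P. Frolov, P. Krtouš and D. Kubizňák, JHEP **02** (2007) 005; see also their review, arXiv:1705.05482.
17. A. Anabalón, S. F. Bramberger and J.-L. Lehners, *Kerr-NUT-de Sitter as an inhomogeneous non-singular bouncing cosmology*, arXiv:1904.07285.
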